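\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{property}{Property}
\renewcommand{\theproperty}{\Alph{property}}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\up}[1]{\lceil #1/2\rceil}
\newcommand{\down}[1]{\lfloor #1/2\rfloor}

\begin{document}

\title[The Hopf condition via odd-degree extensions]
{The Hopf condition over arbitrary fields via odd-degree extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dugger and Isaksen used motivic cohomology to show that a
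sum-of-squares formula over a field of characteristic not $2$ forces
certain binomial coefficients to be even.  We give a short proof that
uses no cohomology.  After a generic linear substitution, the result
follows from Springer's theorem on odd-degree extensions and
B\'ezout's theorem.
\end{abstract}

\maketitle


\section{Introduction}
\label{se:intro}

Let $F$ be a field, and let $r$, $s$, and $n$ be positive integers.  A
\textbf{sum-of-squares formula of type $[r,s,n]$} over $F$ is a
polynomial identity
\begin{equation}
\label{eq:main}
(x_1^2+\cdots+x_r^2)(y_1^2+\cdots+y_s^2)=z_1^2+\cdots+z_n^2
\end{equation}
in which each $z_h$ is a bilinear form in $x$ and $y$ with
coefficients in $F$.  The problem of deciding which types occur goes
back to Hurwitz; for background see \cite{La}, \cite{S1}, and
\cite{S2}.  Our purpose is to give an elementary proof of the
following theorem of Dugger and Isaksen \cite{DI1}.

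\begin{thm}
\label{th:main}
Suppose there is a sum-of-squares formula of type $[r,s,n]$ over a
field $F$ whose characteristic is not $2$.  Then $\binom{n}{i}$ is
even whenever $n-r<i<s$.
\end{thm}

The conclusion is known as the Hopf condition.  Over $\R$ it is due to
Hopf \cite{Ho} and Stiefel \cite{St}, who used topology, and to
Behrend \cite{B}, whose algebraic argument covers all formally real
fields.  K.~Y. Lam and T.~Y. Lam extended it to characteristic $0$
(see \cite{S1}), and the case of odd characteristic became Problem~C
of \cite{La}.  Shapiro and Szyjewski \cite{SS} obtained a partial
answer from the Chow ring of the complement of a projective quadric.
Dugger and Isaksen obtained the whole answer by computing the mod $2$
motivic cohomology ring of that variety, and they observed that
\'etale cohomology would serve as well.  We know of no other proof of
the full statement.  Further restrictions in odd characteristic have
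since come from algebraic $K$-theory \cite{DI2}, \'etale homotopy
theory \cite{DI3}, and Hermitian $K$-theory \cite{X}.

In either version, the proof in \cite{DI1} needs localization
sequences, the cohomology of quadrics, a Bockstein calculation, a
K\"unneth theorem, and an $\mathbb A^1$-homotopy.  None of these
appears below.  We use two classical facts about field extensions of
odd degree, and we include their proofs.  The only results quoted
without proof are the existence of Hilbert polynomials and of prime
filtrations for graded modules.

\medskip

To explain the idea, we recall the argument of Lam and Lam for $F=\C$.
A bilinear map $\psi$ is called \textbf{nonsingular} if $\psi(x,y)=0$
implies that $x=0$ or $y=0$.  Regard $(z_1,\ldots,z_n)$ as a bilinear
map $\phi\colon\C^r\times\C^s\to\C^n$.  The sum of squares is positive
definite on $X=\R^r$ and $Y=\R^s$, and negative definite on
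$Z=\sqrt{-1}\,\R^n$.  So (\ref{eq:main}) prevents $\phi(x,y)$ from
lying in $Z$ when $x\in X$ and $y\in Y$ are nonzero.  In other words,
the real bilinear map $X\times Y\to\C^n/Z$ is nonsingular.  The
arguments over $\R$ need nothing more than this.

In characteristic $p$ there are no signs, but indeterminates can do
the same job.  On the line $u=tv$ the hyperbolic form $uv$ becomes
$tv^2$.  Making this substitution in every hyperbolic plane, with a
new indeterminate each time, produces subspaces $X$, $Y$, and $Z$ over
a rational function field.  A leading-term argument shows that $\phi$
is nonsingular on $X\times Y$ modulo $Z$, unless $r$, $s$, and $n$ are
all odd.  By Springer's theorem the nonsingularity survives every
extension of odd degree, and this is just what Behrend's method
requires.  The dimensions have been halved along the way, but the
parity of the relevant binomial coefficient is unaffected.

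Thus the passage to a nonsingular map is modeled on Lam and Lam, and
the use of an odd intersection number is Behrend's.  Halved dimensions
already occur in \cite{SS}; Remark~\ref{re:SS} explains the
difference.  The anisotropy of forms with generic coefficients is
standard in the theory of quadratic forms.  What we believe to be new
is Proposition~\ref{pr:half}, together with the observation that it
yields the entire Hopf condition.

\subsection{Organization}
Section~\ref{se:basic} states the two facts about odd-degree
extensions and deduces Theorem~\ref{th:main}.  A reader who knows
these facts can stop there.  Section~\ref{se:review} reviews their
proofs.


\section{The basic argument}
\label{se:basic}

It is convenient to replace sums of squares by split forms, as in
\cite{DI1}.

\begin{defn}
Let $q_d$ be the quadratic form in $d$ variables given by
\[
q_{2k}=u_1v_1+\cdots+u_kv_k,
\qquad
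q_{2k+1}=u_1v_1+\cdots+u_kv_k+w^2.
\]
\end{defn}

If $F$ contains $\sqrt{-1}$ and has characteristic not $2$, then a
linear change of coordinates turns a sum of $d$ squares into $q_d$:
group the squares in pairs, and factor each pair as
$(x_1+\sqrt{-1}\,x_2)(x_1-\sqrt{-1}\,x_2)$.

Recall that a quadratic form is \textbf{anisotropic} if it vanishes
only at the zero vector.  The following two classical results hold
over every field $K$.  The first is Springer's theorem \cite{Sp}.  The
second is the consequence of B\'ezout's theorem that underlies
Behrend's work \cite{B}; it reflects the fact that the Segre variety
$\mathbb P^k\times\mathbb P^l$ has degree $\binom{k+l}{l}$.

\begin{thm}
\label{th:springer}
An anisotropic quadratic form over $K$ stays anisotropic over every
extension of $K$ of odd degree.
\end{thm}

\begin{thm}
\label{th:bezout}
Let $k,l\geq 0$, and suppose that $\binom{k+l}{l}$ is odd.  Then every
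bilinear map $K^{k+1}\times K^{l+1}\to K^{k+l}$ becomes singular over
some extension of $K$ of odd degree.
\end{thm}

The next statement connects these results to sum-of-squares formulas.

\begin{prop}
\label{pr:half}
Let $F$ be any field, and let $\phi\colon F^r\times F^s\to F^n$ be a
bilinear map satisfying the polynomial identity
\begin{equation}
\label{eq:split}
q_r(x)\,q_s(y)=q_n(\phi(x,y)).
\end{equation}
If $r$, $s$, and $n$ are not all odd, then there are a field
$K\supseteq F$ and a bilinear map
\[
\psi\colon K^{\up r}\times K^{\up s}\to K^{\down n}
\]
that is nonsingular over every extension of $K$ of odd degree.
\end{prop}

We first show that this implies the main result.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\binom ni$ is odd for some $i$ with $n-r<i<s$.  Put
$j=n-i$, so that $0\leq j<r$ and $0\leq i<s$.  By setting some of the
variables in (\ref{eq:main}) equal to zero, we may assume that $r=j+1$
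and $s=i+1$.  Then $r+s=n+2$, so $r$, $s$, and $n$ are not all odd.
After adjoining $\sqrt{-1}$ to $F$ and changing coordinates, our
formula takes the shape (\ref{eq:split}).

Write $n=2m+\epsilon$ and $i=2l+\delta$ with
$\epsilon,\delta\in\{0,1\}$.  Modulo $2$ we have
$(1+T)^n\equiv(1+T^2)^m(1+T)^\epsilon$, and the coefficient of $T^i$
gives
\[
\binom ni\equiv\binom ml\binom\epsilon\delta \pmod 2.
\]
So $\binom ml$ is odd and $\delta\leq\epsilon$.  With $k=m-l$ we get
$j=2k+(\epsilon-\delta)$, where $\epsilon-\delta\in\{0,1\}$.  Therefore
\[
\up r=k+1,\qquad \up s=l+1,\qquad \down n=k+l.
\]
As $\binom{k+l}{l}$ is odd, the map $\psi$ of
Proposition~\ref{pr:half} contradicts Theorem~\ref{th:bezout}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:half}]
Let $K$ be the field of rational functions over $F$ in the independent
indeterminates
\[
a_1,\ldots,a_{\down r},\qquad
b_1,\ldots,b_{\down s},\qquad
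c_1,\ldots,c_{\down n}.
\]
In addition, set $a_{\up r}=1$ if $r$ is odd, $b_{\up s}=1$ if $s$ is
odd, and $c_{\up n}=1$ if $n$ is odd.

Let $X\subseteq K^r$ be the subspace defined by $u_i=a_iv_i$ for
$1\leq i\leq\down r$.  The $v_i$, followed by $w$ if $r$ is odd, are
coordinates on $X$; rename them $\xi_1,\ldots,\xi_{\up r}$.  Define
$Y\subseteq K^s$ and $Z\subseteq K^n$ in the same way using the $b$'s
and the $c$'s, and call their coordinates $\eta_j$ and $\zeta_h$.
Then
\[
q_r|_X=\sum_{i=1}^{\up r}a_i\xi_i^2,\qquad
q_s|_Y=\sum_{j=1}^{\up s}b_j\eta_j^2,\qquad
q_n|_Z=\sum_{h=1}^{\up n}c_h\zeta_h^2.
\]
Let $\psi\colon X\times Y\to K^n/Z$ be the map induced by $\phi$.
These three spaces have dimensions $\up r$, $\up s$, and $\down n$.

Let $L/K$ have odd degree, and suppose that $\psi(x,y)=0$ for some
$x\in X\otimes_K L$ and $y\in Y\otimes_K L$.  Then $\phi(x,y)$ lies in
$Z\otimes_K L$.  In terms of the coordinates of $x$, $y$, and
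$\phi(x,y)$, equation (\ref{eq:split}) reads
\[
\sum_{i,j}a_ib_j(\xi_i\eta_j)^2-\sum_h c_h\zeta_h^2=0.
\]
So $U_{ij}=\xi_i\eta_j$, $V_h=\zeta_h$ is a zero over $L$ of the
quadratic form
\[
Q(U,V)=\sum_{i,j}a_ib_jU_{ij}^2-\sum_h c_hV_h^2.
\]
The $a_ib_j$ and the $c_h$ are squarefree monomials in our
indeterminates.  They are pairwise distinct, since the only possible
coincidence is $a_ib_j=1=c_h$, and this would require $r$, $s$, and
$n$ all to be odd.  By Lemma~\ref{le:monomial} below, $Q$ is
anisotropic over $K$, and by Theorem~\ref{th:springer} it is
anisotropic over $L$.  Hence $\xi_i\eta_j=0$ for all $i$ and $j$,
which means that $x=0$ or $y=0$.
\end{proof}

\begin{lemma}
\label{le:monomial}
Let $\mu_1,\ldots,\mu_d$ be distinct squarefree monomials in
$t_1,\ldots,t_N$, the monomial $1$ being allowed.  For any choice of
signs, the form $\sum_i\pm\mu_iW_i^2$ is anisotropic over
$F(t_1,\ldots,t_N)$.
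\end{lemma}

\begin{proof}
After clearing denominators, a nontrivial zero would give a relation
$\sum_i\pm\mu_ig_i^2=0$ with polynomials $g_i$ not all zero.  Order
the monomials lexicographically.  If $g_i\neq0$ then the leading
monomial of $\mu_ig_i^2$ is $\mu_i$ times a square, so its exponents
modulo $2$ determine $i$.  These leading monomials are therefore
distinct, and the largest of them cannot cancel.
\end{proof}

\begin{remark}
\label{re:SS}
The Chow ring method of \cite{SS} gives the Hopf condition for the
triple $[\up r,\up s,\up n]$.  The gain in Proposition~\ref{pr:half}
is that $n/2$ is rounded down.  For instance, rounding up takes
$[4,5,7]$ to $[2,3,4]$, which satisfies the Hopf condition.  The
proposition takes it to $[2,3,3]$, which does not.  The parity
hypothesis in the proposition cannot be dropped, as the formula of
type $[1,1,1]$ shows.
\end{remark}

\begin{remark}
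The assumption on the characteristic was used only to pass from
(\ref{eq:main}) to (\ref{eq:split}).  The reduction to $r+s=n+2$ can
also be made directly in (\ref{eq:split}), because $q_d$ restricts to
$q_{d-1}$ on the hyperplane $w=0$ if $d=2k+1$, and on the hyperplane
$u_k=v_k$ if $d=2k$.  So an identity (\ref{eq:split}) implies the Hopf
condition over every field, including those of characteristic $2$.
\end{remark}


\section{Review of odd-degree extensions}
\label{se:review}

This section proves Theorems~\ref{th:springer} and~\ref{th:bezout}.
Neither argument is new.  The first is Springer's.  The second follows
the usual proof of B\'ezout's theorem by Hilbert polynomials
\cite[I.7]{H}; for related results on zeros in odd-degree extensions,
see \cite[Ch.~4]{P}.  Throughout, $K$ is an arbitrary field.

\subsection{Quadratic forms}
An extension of odd degree is a tower of simple extensions of odd
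degree, so in Springer's theorem it is enough to consider simple
extensions.

\begin{proof}[Proof of Theorem~\ref{th:springer}]
Let $q$ be an anisotropic form on $K^N$.  Suppose that $q$ has a
nontrivial zero over $K[T]/(f)$, where $f$ is irreducible of odd
degree $d$, and take $d$ as small as possible.  Lift the zero to a
nonzero vector $g\in K[T]^N$ whose entries have degree less than $d$.
Then $q(g)=fh$ for some $h\in K[T]$.  The greatest common divisor of
the entries of $g$ is prime to $f$, so we may divide by it and assume
that it is $1$.

Let $e<d$ be the largest degree of an entry of $g$, and let
$g_e\in K^N$ be the vector of coefficients of $T^e$.  The coefficient
of $T^{2e}$ in $q(g)$ is $q(g_e)\neq0$.  So $h$ is nonzero of degree
$2e-d$, which is odd and less than $d$.  Consequently $h$ has an
irreducible factor $f'$ of odd degree less than $d$.  The image of $g$
modulo $f'$ is a zero of $q$, and it is nontrivial because the entries
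of $g$ have no common factor.  This contradicts the choice of $d$.
\end{proof}

\subsection{Hilbert polynomials}
Let $S=K[w_0,\ldots,w_N]$ with its usual grading, and let $M$ be a
finitely generated graded $S$-module.  We need two textbook facts.

\begin{property}
There is a polynomial $P_M\in\Q[T]$ such that $\dim_K M_d=P_M(d)$ for
all large $d$.  \cite[Cor.~11.2]{AM}.
\end{property}

\begin{property}
The module $M$ has a finite filtration by graded submodules in which
each successive quotient is, up to a shift of grading, of the form
$S/\p$ for a homogeneous prime ideal $\p$.  \cite[Prop.~I.7.4]{H}.
\end{property}

When $P_M\neq0$, write its leading term as $eT^m/m!$.  We call $m$ the
\textbf{dimension} and $e$ the \textbf{degree} of $M$.  The degree is
positive because $P_M(d)\geq0$ for large $d$, and it is an integer
because it is the $m$th finite difference of $P_M$.  Neither number
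changes under a shift of grading.

\begin{lemma}
\label{le:section}
Let $\p\subset S$ be a homogeneous prime such that $S/\p$ has
dimension $m$ and odd degree.  Let $f_1,\ldots,f_m\in S$ be any linear
forms.  Then for some extension $L/K$ of odd degree there is a nonzero
point of $L^{N+1}$ at which $\p$ and all the $f_i$ vanish.
\end{lemma}

\begin{proof}
Put $R=S/\p$, and let $e$ be its degree.  Since $P_R\neq0$, one of the
variables, call it $w$, is nonzero in $R$.  We use induction on $m$.

Suppose that $m=0$.  The subspaces $w^{-d}R_d$ of the fraction field
of $R$ form an increasing chain, and their union $L$ is a subring.
For large $d$ they all have dimension $e$ over $K$.  So $L$ is a
domain with $\dim_K L=e$, hence a field of odd degree over $K$.  The
point $(w_0/w,\ldots,w_N/w)\in L^{N+1}$ is nonzero, and $\p$ vanishes
there.

Now suppose that $m>0$.  Let $f=f_m$ if $f_m\notin\p$, and let $f=w$
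otherwise.  In both cases $M=R/fR$ is annihilated by $\p$ and by
$f_m$.  Multiplication by $f$ is injective on $R$, so
$P_M(T)=P_R(T)-P_R(T-1)$.  Thus $M$ has dimension $m-1$ and degree
$e$.

Filter $M$ as in Property (B).  The Hilbert polynomials of the
quotients add up to $P_M$, and each is zero or has positive leading
coefficient.  So no quotient has dimension greater than $m-1$, and $e$
is the sum of the degrees of those having dimension $m-1$.  One of the
latter, say $S/\p'$, must have odd degree.  Since $S/\p'$ is a
subquotient of $M$, the ideal $\p'$ contains $\p$ and $f_m$.  Apply
the inductive hypothesis to $\p'$ and $f_1,\ldots,f_{m-1}$.
\end{proof}

\subsection{Bilinear maps}
It remains to apply the lemma to the Segre variety.

\begin{proof}[Proof of Theorem~\ref{th:bezout}]
Let $S$ be the polynomial ring over $K$ in variables $w_{ij}$, where
$0\leq i\leq k$ and $0\leq j\leq l$.  Let $\p$ be the kernel of the
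map $S\to K[x_0,\ldots,x_k,y_0,\ldots,y_l]$ sending $w_{ij}$ to
$x_iy_j$.  This is a homogeneous prime, and $(S/\p)_d$ is the space of
forms of bidegree $(d,d)$ in $x$ and $y$.  Hence
\[
\dim_K(S/\p)_d=\binom{d+k}{k}\binom{d+l}{l}
=\frac{d^{k+l}}{k!\,l!}+\text{lower terms}.
\]
So $S/\p$ has dimension $k+l$ and degree $\binom{k+l}{l}$, which is
odd by assumption.

The components of a bilinear map
$\psi\colon K^{k+1}\times K^{l+1}\to K^{k+l}$ are the images of linear
forms $f_1,\ldots,f_{k+l}\in S$.  Lemma~\ref{le:section} gives a
nonzero matrix $(\omega_{ij})$, with entries in an extension $L$ of
odd degree, at which these forms and $\p$ vanish.  All $2\times2$
minors of $(w_{ij})$ belong to $\p$, so this matrix has rank one.
Therefore $\omega_{ij}=\xi_i\eta_j$ for nonzero vectors
$\xi\in L^{k+1}$ and $\eta\in L^{l+1}$, and $\psi(\xi,\eta)=0$.
\end{proof}


\end{document}
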